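# Infinitely Many Coexisting Hidden Attractors in the Chua Circuit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Five coexisting attractors, three of them hidden, have been found numerically in the classical Chua circuit, and it was asked how large these numbers can be. It is proved here that neither has a finite bound. On an open set of physically admissible parameters the system is dissipative, and every trajectory starting near an equilibrium converges to an equilibrium. On a residual subset of this set there are infinitely many hidden stable limit cycles and infinitely many disjoint hidden chaotic attracting sets. Hidden strange attractors also occur. Finally, a polynomial system in $\mathbb R^4$ disproves the conjecture that a subcritical Hopf bifurcation of the unique equilibrium of a bounded system must create a hidden attractor.

## 1. Introduction

The Chua circuit has been a test case for the theory of chaos since the double scroll was analyzed by Chua, Komuro and Matsumoto [1986]. Its classical attractors are reached from a vicinity of an unstable equilibrium. The discovery of an attractor that cannot be reached in this way led to the following classification.

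**Definition** [Leonov et al., 2011; Leonov & Kuznetsov, 2013]. *An attractor is hidden if some neighborhood of the set of equilibria is disjoint from its basin. Otherwise it is self-excited.*

Stankevich, Kuznetsov, Leonov and Chua [2017] studied numerically how hidden Chua attractors appear. They described a configuration with two stable equilibria, one hidden cycle and two hidden chaotic attractors (see also [Kuznetsov et al., 2017]). They asked for the maximum number of coexisting attractors in the Chua system, and for how many of them can be hidden. They also recorded Chua's conjecture: *in a globally bounded autonomous system whose only equilibrium is asymptotically stable, a subcritical Hopf bifurcation gives rise to a hidden attractor.*

Later work includes physical experiments [Kuznetsov et al., 2023] and multistability in modified circuits [Wang et al., 2021]. Small numbers of cycles can be obtained analytically, by the justified describing function method [Leonov & Kuznetsov, 2013] or from piecewise linear fold–Hopf bifurcations [Ponce et al., 2013]. I know of no earlier answer to the two questions, and of no proof that the classical system has a hidden chaotic attractor.

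Infinitely many attractors are known to occur near homoclinic tangencies [Newhouse, 1979; Colli, 1998] and near saddle-focus loops [Ovsyannikov & Shilnikov, 1986; Pumariño & Rodríguez, 1997]. Shilnikov [1994] explained the relevance of these phenomena to the Chua circuit, and Caby [2026] uses the route from tangencies to strange attractors for Rössler systems. These results do not decide whether Chua attractors are hidden. For that, one must control the unstable manifolds of the equilibria at the same parameter values.

In this work a regime is found in which the Poincaré map and the separatrices of the origin can both be calculated. One parameter produces a homoclinic tangency of a saddle cycle, and two others send the separatrices to the stable equilibria. This answers both questions (Theorem 1). The conjecture is disproved in Section 4 (Theorem 2). No numerical computation is used.

## 2. Dynamics of the Chua circuit

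The classical Chua system is

$$
\dot x=\alpha\,(y-x-f(x)),\qquad \dot y=x-y+z,\qquad \dot z=-\beta y-\gamma z, \tag{1}
$$

with $f(x)=m_1x+\frac12(m_0-m_1)(|x+1|-|x-1|)$. It is symmetric under $(x,y,z)\mapsto-(x,y,z)$.

For small $\varepsilon>0$ and for $\nu,k$ near $1$, put

$$
b=\frac{\varepsilon^2}{k^2},\quad \lambda=\frac{1-b}{2\nu-1},\quad \rho=\nu\lambda,\quad \omega=\frac\lambda\varepsilon,\quad R=\rho^2+\omega^2,
$$

$$
\beta=\frac{\lambda R}{b},\qquad \alpha=\beta-b-R+2\rho\lambda,\qquad m_0=-1-\frac b\alpha. \tag{2}
$$

Until Section 3.3 we take $\gamma=m_1=0$. In this section $o(1)$ refers to the limit $(\varepsilon,\nu)\to(0,1)$, in which

$$
\lambda\to1,\qquad \varepsilon^2R\to1,\qquad \varepsilon^2\sqrt\beta\to k,\qquad \alpha/\beta\to1. \tag{3}
$$

### 2.1. Local analysis of the equilibria

The equilibria are the origin $O$ and $S_\pm=\pm(x_e,0,-x_e)$, where $x_e=1+b/\alpha$.

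**The outer zone.** For $x\ge1$ we have $\dot x=\alpha y+b-\alpha(x-1)$. The characteristic polynomial $s^3+(1+\alpha)s^2+\beta s+\alpha\beta$ is Hurwitz, so $S_\pm$ are asymptotically stable. The vector field (1) differs from this stable linear field by a bounded term. Hence (1) is dissipative: all trajectories enter a fixed bounded set and remain there.

In $x\ge1$ the function

$$V=(x-x_e)^2/\alpha+y^2+(z+x_e)^2/\beta$$

satisfies $\dot V=-2(x-x_e-y)^2$. The ellipsoid $V\le(x_e-1)^2/\alpha$ lies in $x\ge1$, so it is forward invariant and lies in the basin of $S_+$. In particular,

$$
u^*=(1,0,-x_e)\quad\text{belongs to the basin of }S_+. \tag{4}
$$

**The inner zone.** For $|x|\le1$ we have $\dot x=\alpha y+bx$. By (2), the characteristic polynomial is

$$
s^3+(1-b)s^2+(\beta-b-\alpha)s-b\beta=(s-\lambda)(s^2+2\rho s+R).
$$

Thus $O$ is a saddle-focus with eigenvalues $\lambda$ and $-\rho\pm i\omega$. Choose linear coordinates $(\xi,\zeta)\in\mathbb R\times\mathbb C$ in which

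$$x=\xi+\operatorname{Re}\zeta,\qquad \dot\xi=\lambda\xi,\qquad \dot\zeta=(-\rho+i\omega)\zeta.$$

On the plane $x=1$ they are given by

$$
\xi=\frac{\ddot x+2\rho\dot x+R}{\lambda^2+2\rho\lambda+R},\qquad
\zeta=1-\xi+i\varepsilon\Big((1+\nu)\xi-\nu-\frac{\dot x}{\lambda}\Big), \tag{5}
$$

where $\ddot x=\alpha\dot y+b\dot x$ is computed from the inner system.

An orbit of the inner linear system with $\xi>0$ crosses the plane $\xi=1$ exactly once. Write the value of $\zeta$ there as $\varepsilon\sigma$, and call $\sigma=\sigma_1+i\sigma_2$ the *label* of the orbit. At any point of the orbit,

$$
\sigma=\varepsilon^{-1}\zeta\,\xi^{\kappa},\qquad \kappa=\nu-i/\varepsilon. \tag{6}
$$

In the time $\tau=\omega t$, counted from that crossing, we have $x=1+\varepsilon\psi_\sigma(\tau)$ with

$$
\psi_\sigma(\tau)=\frac{e^{\varepsilon\tau}-1}{\varepsilon}+e^{-\nu\varepsilon\tau}(\sigma_1\cos\tau-\sigma_2\sin\tau)
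=\tau+\sigma_1\cos\tau-\sigma_2\sin\tau+O(\varepsilon). \tag{7}
$$

The estimate holds, with all derivatives, on bounded complex sets.

For small $\sigma$, the function $\psi_\sigma$ has a unique zero $\tau_{\rm in}$ near $0$, and this zero is simple. Call the corresponding point of the plane $x=1$ the *entry point* $\sigma$. The label is an analytic local coordinate on this plane. The right unstable separatrix of $O$ first meets the plane at the entry point $\sigma=0$.

### 2.2. The Poincaré map

A visit to the outer zone is short. It converts the entry velocity into a fast oscillation of amplitude close to $1$.

**Lemma 1.** *There is $\delta_0\in(0,\frac14)$ with the following property. Let $(\varepsilon,\nu)$ be close to $(0,1)$, and let $|\sigma_1|,|\sigma_2|,|k-1|<\delta_0$. The trajectory from the entry point $\sigma$ stays in $x>1$ for a time $(\pi/2+O(\varepsilon))/\sqrt\beta$. It then crosses $x=1$ transversally, at a point $\xi=H$, $\zeta=Z=Z_1+iZ_2$ with*

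$$
H=1-k\,v_0(\sigma)+o(1),\qquad Z_1=1-H,\qquad Z_2=\varepsilon\big((1+\nu)H-\nu\big)+O(\varepsilon^3). \tag{8}
$$

*Here $v_0(\sigma)=1-\sigma_2+O(|\sigma|^2)$ does not depend on the parameters. The functions $H,Z_1,Z_2$ extend holomorphically to complex $(\sigma_1,\sigma_2,k)$ in the same polydisc, and the estimates are uniform there.*

*Proof.* Allow complex data from the start. By (7), $\tau_{\rm in}$ is holomorphic in $(\sigma_1,\sigma_2)$ and converges to the small root $\tau_0$ of $\tau+\sigma_1\cos\tau-\sigma_2\sin\tau=0$. The entry velocity is

$$
v=\lambda\psi_\sigma'(\tau_{\rm in})=v_0+o(1),\qquad v_0=1-\sigma_1\sin\tau_0-\sigma_2\cos\tau_0 .
$$

At entry we also have $\ddot x=\varepsilon\omega^2\psi''_\sigma=O(1/\varepsilon)$.

In the outer zone use the time $s=\sqrt\beta\,t$ and the variables $\eta=\alpha y$, $P=d\eta/ds$, $w=\dot x$. They satisfy

$$
\eta'=P,\qquad P'=-\eta-\frac{P}{\sqrt\beta}+\frac\alpha\beta\,w,\qquad w'=P-Dw,\qquad D=\frac{\alpha}{\sqrt\beta}.
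$$

The initial data are $\eta(0)=v-b$, $P(0)=(\ddot x-bv)/\sqrt\beta=O(\varepsilon)$ and $w(0)=v$. By (3), $\varepsilon^2D\to k$.

Integrate along segments from $0$ to points of the disc $\mathcal D=\{|s-\pi/2|\le\frac14\}$. On these segments $\operatorname{Re}(Ds)\ge|s|/(2\varepsilon^2)$, provided $\delta_0$ is small. The third equation therefore gives

$$
|w(s)|\le|v|\,e^{-|s|/(2\varepsilon^2)}+2\varepsilon^2\max_{[0,s]}|P|.
$$

By Gronwall's inequality, $\eta$ and $P$ are bounded. Consequently $\int|w|\,|ds|=O(\varepsilon^2)$, and $w=O(\varepsilon^2)$ on $\mathcal D$. Variation of constants now gives

$$
\eta=v\cos s+O(\varepsilon),\qquad P=-v\sin s+O(\varepsilon).
$$

Put $G=\alpha(x-1)=\eta+b-w$. On $\mathcal D$ we have $G=v\cos s+O(\varepsilon)$. By Rouché's theorem, $G$ has exactly one zero $s_{\rm out}=\pi/2+O(\varepsilon)$ in $\mathcal D$. This zero depends holomorphically on the data, and $G'(s_{\rm out})=-v+O(\varepsilon)$.

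For real data the zero is real. Moreover $G'=D(\eta+b-G)$, $G(0)=0$, and $\eta+b>0$ on $[0,\pi/2-\frac14]$. Hence $G>0$ on $(0,\pi/2-\frac14]$. So $s_{\rm out}$ is the first return to $x=1$, and the return is transversal.

At the return, $\dot x=w=O(\varepsilon^2)$ and

$$\ddot x=\sqrt\beta\,P+bw=-R\,(kv_0+o(1)).$$

Substituting in (5) gives (8). ∎

By (6), when $H>0$ the outgoing inner orbit has the label

$$
\hat\sigma=F(\sigma)=\varepsilon^{-1}Z(\sigma)\,H(\sigma)^{\kappa}. \tag{9}
$$

This has the form of Shilnikov's saddle-focus map. To use it, we must check that the orbit does not meet the planes $x=\pm1$ too early.

**Lemma 2.** *In the setting of Lemma 1, let the data be real and let $0<H\le\frac14$.*

*(a) If $|\hat\sigma|<\delta_0$, the outgoing trajectory stays in $|x|<1$ until it reaches the entry point $\hat\sigma$.*

*(b) The label of $u^*$ is $\sigma^*=i+O(\varepsilon)$. If $\hat\sigma=\sigma^*$, the trajectory converges to $S_+$.*

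*Proof.* At $u^*$ we have $\dot x=b>0$ and $\ddot x=b^2-b<0$. By (5), $\xi=1+O(\varepsilon^2)$ and $\zeta=i\varepsilon+O(\varepsilon^2)$ there. Hence $\sigma^*=i+O(\varepsilon)$, and the orbit with this label passes through $u^*$ at a time $\tau^*=O(\varepsilon)$. In both cases of the lemma, $|\hat\sigma|\le2$.

Let $T=\lambda t$ be counted from the exit. The inner linear solution reaches $\xi=1$ at $T_1=-\ln H\ge\ln4$, and it satisfies

$$|x|\le M(T)=He^T+|Z|e^{-\nu T}.$$

Since $|Z|=1-H+O(\varepsilon^2)$,

$$
M(\varepsilon)=1+\varepsilon\big(H-\nu(1-H)\big)+O(\varepsilon^2)<1,\qquad
M(T_1-3\varepsilon)=e^{-3\varepsilon}+\varepsilon|\hat\sigma|e^{3\nu\varepsilon}<1.
$$

The function $M$ is convex, so $|x|<1$ on $[\varepsilon,T_1-3\varepsilon]$.

For $0\le T\le\varepsilon$, regard $x$ as a function of $T/\varepsilon$. It is $O(\varepsilon)$-close in $C^2$ to $H+(1-H)\cos(T/\varepsilon)$, so it is positive and concave. It starts at $1$ with negative derivative. Hence $0<x<1$ on $(0,\varepsilon]$.

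The remaining part of the orbit is described by (7) with $\tau\ge-3$. In case (a), $\psi_{\hat\sigma}'>0$ on $[-3,\tau_{\rm in}]$, which proves the claim.

In case (b), $\psi=\psi_{\sigma^*}$ is $O(\varepsilon)$-close in $C^3$ to $\tau-\sin\tau$. Thus $\psi<0$ on $[-3,-1]$ and $\psi'''>0$ on $[-1,\tau^*]$. Also $\psi(\tau^*)=0$, $\psi'(\tau^*)>0$ and $\psi''(\tau^*)<0$. For $\tau\in[-1,\tau^*)$, the linear term, the quadratic term and the cubic remainder in Taylor's formula at $\tau^*$ are therefore all negative. So the trajectory stays in $|x|<1$ until it reaches $u^*$, and (4) applies. ∎

## 3. Hidden twin attractors

Two notions of chaotic attractor are used below.

- A *chaotic attracting set* is a compact, invariant, asymptotically stable set containing a suspended horseshoe. It need not be transitive.
- A *strange attractor*, as in [Mora & Viana, 1993], is a compact invariant set that has a dense orbit with a positive Lyapunov exponent and whose basin has nonempty interior.

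A *twin pair* consists of two disjoint sets exchanged by the symmetry.

**Theorem 1.** *There is a nonempty open set $U$ of parameters $(\alpha,\beta,\gamma,m_0,m_1)$, with*

$$\alpha,\beta,\gamma>0,\qquad m_0<-1<m_1<0,$$

*for which system (1) has the following properties.*

*(a) For all parameters in $U$ the system is dissipative and has three equilibria, two of them stable. Every trajectory starting sufficiently near an equilibrium converges to an equilibrium. Hence every attractor that contains no equilibrium is hidden.*

*(b) For a residual, and hence dense, subset of $U$ there are infinitely many twin pairs of hidden, exponentially orbitally stable limit cycles. They coexist with infinitely many pairwise disjoint twin pairs of hidden chaotic attracting sets.*

*(c) For every $N$, consider the parameters at which a twin pair of hidden strange attractors coexists with at least $N$ hidden stable cycles. They form a set of positive outer Lebesgue measure in every nonempty open subset of $U$.*

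### 3.1. Formation of a homoclinic tangency

For a large integer $j$, let $\varepsilon_j$ be the root of $2\pi j\varepsilon=\ln(1/\varepsilon)$, and let $L=\ln(1/\varepsilon_j)$. For $\mu=(\mu_1,\mu_2)\in Q=[-1,1]^2$ put

$$
\varepsilon=\varepsilon_j\Big(1+\frac{\mu_1}{L}\Big),\qquad \nu=1+\frac{\mu_2}{L},\qquad
h_0=e^{-\varepsilon(4\pi j-\pi/2)},\qquad r=\frac{h_0^\nu}{\varepsilon}.
$$

From now on $o(1)$ refers to $j\to\infty$ and is uniform in $\mu$. We have

$$
2\pi j\varepsilon=L+\mu_1,\qquad \ln h_0=-2L-2\mu_1+o(1),\qquad \ln r=-L-2\mu_1-2\mu_2+o(1). \tag{10}
$$

In particular $h_0\asymp\varepsilon^2$ and $r\asymp\varepsilon$, where $\asymp$ means that the ratio lies between two positive constants.

**Lemma 3.** *There are coordinates $(X,Y)$ on the plane $x=1$ and an affine change of parameter $k=k_c+\Delta a$, all continuous in $\mu$, in which the Poincaré map $F$ converges to*

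$$
\Phi_a(X,Y)=(a-X^2,\;X).
$$

*The convergence holds with all derivatives in $(X,Y,a)$ on bounded sets, uniformly in $\mu$. For bounded $a$, the value of $H$ on the separatrix is*

$$
H(0;k)=r\,(1+o(1)). \tag{11}
$$

*Proof.* By (8), the map $(\sigma_1,\sigma_2,k)\mapsto(h,q,k)=(H,\sigma_1,k)$ converges to a map that fixes $(0,0,1)$ and has nonzero Jacobian there. It therefore has a holomorphic inverse on a polydisc about $(0,0,1)$ independent of $j$. In the coordinates $(h,q)$, formula (8) and Cauchy's estimates give

$$
Z_1=1-h,\qquad Z_2=O(\varepsilon),\qquad \partial_qZ_2=O(\varepsilon^3).
$$

Write $h=h(\theta)=h_0e^{-\varepsilon\theta}$. Then (9) becomes

$$
\hat\sigma_1=re^{-\nu\varepsilon\theta}(Z_1\sin\theta+Z_2\cos\theta),\qquad
\hat\sigma_2=re^{-\nu\varepsilon\theta}(Z_2\sin\theta-Z_1\cos\theta).
$$

These functions are holomorphic for $|\theta|<1$, and their $q$-derivatives are $O(\varepsilon^4)$.

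Let $g(\theta,k)$ and $\tilde g(\theta,k)$ be the values at $q=0$ of $\hat h=H(\hat\sigma;k)$ and $\hat q=\hat\sigma_1$. Since $\nabla_\sigma H(0;k)=(0,k)+o(1)$, we obtain

$$
\hat h=g+O(\varepsilon^4|q|),\qquad g=H(0;k)-kr\,(\cos\theta+o(1)), \tag{12}
$$

$$
\hat q=\tilde g+O(\varepsilon^4|q|),\qquad \tilde g=r\,(\sin\theta+o(1)). \tag{13}
$$

The estimates for $g$ and $\tilde g$ hold on fixed complex domains, so they may be differentiated.

By Rouché's theorem, $\partial_\theta g$ has a unique zero $\theta(k)=o(1)$ in $|\theta|<\frac12$. The function

$$g(\theta(k),k)-h(\theta(k))=1-k+o(1)$$

likewise has a unique zero $k_c=1+o(1)$. By uniqueness, $k_c$ and $\theta_c=\theta(k_c)$ are real and continuous in $\mu$. Put

$$
h_c=h(\theta_c),\qquad A=\tfrac12\partial^2_\theta g(\theta_c,k_c)=r\big(\tfrac12+o(1)\big),
$$

$$
\delta=\frac{\varepsilon h_c}{A}\asymp\varepsilon^2,\qquad \Delta=A\delta^2=\varepsilon\delta h_c\asymp\varepsilon^5 .
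$$

Define $(X,Y,a)$ by

$$
\theta=\theta_c+\delta X,\qquad q=\tilde g(\theta_c,k_c)+r\delta Y,\qquad k=k_c+\Delta a .
$$

For bounded complex $(X,Y,a)$ we have $q=o(\varepsilon)$, because $\theta_c=o(1)$. The terms $O(\varepsilon^4|q|)$ in (12) and (13) are therefore $o(\Delta)$.

Now $\partial_kg=-1+o(1)$ and $\partial_k^2g=O(1)$, while $\partial_\theta^3g$ and $\partial_\theta\partial_kg$ are $O(r)$. Taylor's formula gives

$$
\hat h=h_c+\Delta(X^2-a)+o(\Delta)+O(r\delta^3+r\delta\Delta+\Delta^2)=h_c+\Delta\,(X^2-a+o(1)).
$$

On the other hand, $\hat h=h_ce^{-\varepsilon\delta\hat X}$ and $\Delta=\varepsilon\delta h_c$. Hence $\hat X=a-X^2+o(1)$. In the same way (13) gives

$$\hat q=\tilde g(\theta_c,k_c)+r\delta\,(X+o(1)),$$

that is, $\hat Y=X+o(1)$. Convergence of the derivatives follows from Cauchy's estimates.

For real data we have $0<h<\frac14$ and $\hat\sigma=O(\varepsilon)$. By Lemma 2(a), $F$ is then the true return map of (1). Finally, $g(\theta_c,k)=h_c+O(\Delta)=o(r)$, so (12) implies (11). ∎

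Call a homoclinic tangency *nondegenerate* if it is quadratic and splits with nonzero speed as $k$ varies. Let $B$ be the square $|X|,|Y|\le5$.

**Lemma 4.** *For large $j$ and $a\in[1,3]$, the map $F$ has a saddle fixed point in $B$ with multipliers $0<\Lambda_s<1<\Lambda_u$ and $\Lambda_s\Lambda_u<1$. The ratio $\chi=\ln\Lambda_s/\ln\Lambda_u$ is a nonconstant analytic function of $a$. There is a continuous function $a^*(\mu)=2+o(1)$ such that, at $a=a^*(\mu)$, the saddle has a nondegenerate tangency whose orbit lies in the interior of $B$.*

*Proof.* The argument for the tangency is standard; see [Palis & Takens, 1993, §6.3] and [Berger & De Simoi, 2014, Example 1.2].

The map $\Phi_a$ has the fixed point $(X_a,X_a)$, where $X_a=-\frac12(1+\sqrt{1+4a})$. Its multipliers are $0$ and $1+\sqrt{1+4a}$. Its local stable manifold lies on the line $X=X_a$, and the line $X=-X_a$ is a regular preimage of that line.

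For $a$ near $2$, the unstable manifold contains an arc of the parabola $X=a-Y^2$ that runs from the fixed point past the vertex $(a,0)$. The signed distance from the vertex to the line $X=-X_a$ is $a+X_a$. It vanishes at $a=2$, with derivative $\frac23$.

These compact arcs, with their dependence on $a$, vary continuously in $C^2$ under smooth perturbations of the family, whether or not the maps are invertible. By Lemma 3, the corresponding splitting function for $F$ has a unique zero $a^*(\mu)$ near $2$. This zero is simple and continuous in $\mu$, and the tangency is quadratic.

The vector field (1) is continuous. Its divergence is $-(1-b)$ in the inner zone and $-(1+\alpha)$ in the outer zone. The saddle cycle spends time $O(L)$ in the inner zone. Liouville's formula and Lemma 1 therefore give

$$
\Lambda_s\Lambda_u=\exp\Big(-\frac{\pi+o(1)}{2\varepsilon^2}\Big),\qquad
\varepsilon^2\chi\to-\frac{\pi}{2\ln(1+\sqrt{1+4a})}.
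$$

The limit is not constant on $[1,3]$, so neither is the analytic function $\chi$. ∎

### 3.2. Capture of the separatrices

The parameters $\mu_1,\mu_2$ are still free. We use them to steer the separatrix through $u^*$ while keeping the tangency.

**Lemma 5.** *For every large $j$ there is $\mu\in Q$ such that, at $k=k_c+\Delta a^*(\mu)$, the two unstable separatrices of $O$ converge to $S_+$ and $S_-$.*

*Proof.* Take $k=k_c+\Delta a^*(\mu)$, and write $H(0)$ and $Z(0)$ for the exit data of the right separatrix. By (11) and (8), we have $0<H(0)<\frac14$ and $Z(0)=1+O(\varepsilon)$. Using principal logarithms, define the continuous function

$$
\Psi(\mu)=\operatorname{Log}Z(0)-\ln\varepsilon+\kappa\ln H(0)-\operatorname{Log}\sigma^*-2\pi ij .
$$

By (9), $\Psi(\mu)=0$ implies $F(0)=\sigma^*$. By (10) and (11),

$$
\operatorname{Re}\Psi=L+\Big(1+\frac{\mu_2}{L}\Big)(-L-2\mu_1-2\mu_2)+o(1)=-2\mu_1-3\mu_2+o(1),
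$$

$$
\varepsilon\operatorname{Im}\Psi=-\ln H(0)-2\pi j\varepsilon+O(\varepsilon)=\mu_1+2\mu_2+o(1).
$$

The matrix $\mathcal M=\begin{pmatrix}-2&-3\\1&2\end{pmatrix}$ is invertible. The map

$$\mu\mapsto\mu-\mathcal M^{-1}(\operatorname{Re}\Psi,\ \varepsilon\operatorname{Im}\Psi)^{\mathsf T}$$

is continuous and uniformly $o(1)$, so it sends $Q$ into itself. By Brouwer's theorem it has a fixed point, and $\Psi=0$ there. Lemma 2(b) and the symmetry complete the proof. ∎

### 3.3. Coexistence of hidden attractors

We use the following published results.

**Theorem A.** *Let $F_k$ be a $C^\infty$ family of local diffeomorphisms of a surface. Suppose that a saddle fixed point with $0<\Lambda_s<1<\Lambda_u$ and $\Lambda_s\Lambda_u<1$ has a nondegenerate tangency at $k=k_0$. The following statements hold for orbits in any prescribed neighborhood of the closure of the orbit of tangency.*

*(i)* [Newhouse, 1979; Robinson, 1983; Gonchenko et al., 1993] *Arbitrarily near $k_0$ there are intervals in which the values of $k$ with a nondegenerate tangency of the same saddle are dense.*

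*Suppose in addition that the multipliers at $k_0$ satisfy Sternberg's finite-order nonresonance conditions for smooth linearization. Locally, these exclude finitely many values of $\chi$. Then:*

*(ii)* [Palis & Takens, 1993, §3.4] *As $n\to\infty$, suitable rescalings of $F_k^n$ converge in $C^2$ to $\Phi_a$ on bounded sets. The rescaled domains shrink to a point of tangency, and the parameter intervals shrink to $k_0$.*

*(iii)* [Mora & Viana, 1993, Theorem A] *The values of $k$ for which $F_k$ has a strange attractor have positive Lebesgue measure in every neighborhood of $k_0$.*

*Proof of Theorem 1.* Fix a large $j$ and the parameter point given by Lemma 5.

**Step 1: passage to five parameters.** The map $(\varepsilon,\nu,k)\mapsto(\alpha,\beta,m_0)$ in (2) is a local diffeomorphism. Indeed, it has the smooth left inverse

$$\varepsilon=\lambda/\omega,\qquad \nu=\rho/\lambda,\qquad k=\varepsilon/\sqrt{-\alpha(1+m_0)},$$

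where $\lambda$ and $-\rho\pm i\omega$ are the inner eigenvalues at $\gamma=0$. So $(\mathbf p,k)$, with $\mathbf p=(\varepsilon,\nu,\gamma,m_1)$, are local coordinates in the full parameter space.

Take a small connected neighborhood $W=W_1\times I_1$ of our point. Throughout $W$ the outer matrix is Hurwitz, and there are exactly three equilibria, of unchanged types. The separatrices still converge to $S_\pm$, because entering the basin of a hyperbolic sink is an open condition.

A trajectory starting close to $O$ either lies on the stable plane or passes close to a chosen point of a separatrix. It therefore converges to $O$, $S_+$ or $S_-$. This proves (a) on $W$.

The orbit segments that define $F$ on $B$ cross $x=1$ transversally and avoid $x=-1$. So, for small $W$, the map $F$ remains defined on $B$ and is analytic in the point and in all five parameters. By the implicit function theorem, after shrinking $W_1$, each $\mathbf p\in W_1$ has a nondegenerate tangency at some $k\in I_1$.

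**Step 2: an open set with dense tangencies.** Let $W_2$ be the nonempty open part of $W_1$ where $\gamma>0$ and $m_1<0$. By Theorem A(i), for each $\mathbf p\in W_2$ there is an open interval $I(\mathbf p)\subset I_1$, with rational endpoints, in which nondegenerate tangencies are dense.

There are only countably many such intervals. By Baire's theorem, one of them, say $I$, occurs for a set of $\mathbf p$ that is dense in some nonempty open set $W_3\subset W_2$. Put $U=W_3\times I$. Nondegenerate tangencies are dense in $U$.

By Lemma 4, $\chi$ is analytic and nonconstant on $W$. The nonresonance conditions therefore hold on an open dense subset of $W$. So the set $\mathcal T\subset U$ of parameters at which all parts of Theorem A apply is dense in $U$.

**Step 3: infinitely many attractors.** This step follows Newhouse's category argument. Call

$$K\cup F(K)\cup\dots\cup F^{n-1}(K)$$

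a *trap* if $K$ is compact, $F^n(K)\subset\operatorname{int}K$, and the union lies in the interior of $B$ and does not contain the saddle. Let $U_N\subset U$ be the set of parameters with $2N$ disjoint traps, of which $N$ contain a hyperbolic sink and the other $N$ contain a horseshoe. The set $U_N$ is open.

The quadratic family supplies both kinds of trap.

- For $a=0$, $\Phi_a$ maps $[-\frac12,\frac12]\times[-1,1]$ into its interior and has a sink there.
- For $a=1.9$, $\Phi_a$ maps $[-1.95,1.95]\times[-2,2]$ into its interior. The second iterate of $X\mapsto1.9-X^2$ maps each of the intervals $\pm[0.3,1.1]$ onto $[-1.3761,1.4239]$, with derivative greater than $2$ in absolute value. Nearby diffeomorphisms therefore have a horseshoe in this rectangle.

Consider a parameter in $\mathcal T$ with finitely many given traps. Each trap is compact and forward invariant, and it misses the saddle. Hence it misses the closure of the orbit of tangency.

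Apply Theorem A(ii) in a neighborhood of that closure disjoint from the given traps. An arbitrarily small change of $k$ creates a new trap of either kind, disjoint from the old ones, and the old ones persist. Since $\mathcal T$ is dense, this can be repeated. Thus every $U_N$ is dense, and $\bigcap_NU_N$ is residual.

To obtain infinite disjoint families, we keep the earlier traps at each stage. Choose inductively a maximal family of disjoint open parameter balls, each contained in a ball of the previous stage. Require that on each ball the earlier traps persist and one new trap of each kind is added. By the preceding paragraph and maximality, the union of the balls of each stage is open and dense in $U$.

On the intersection of these unions, which is residual, there are infinitely many pairwise disjoint traps of each kind. Their sinks and attracting sets give stable cycles and chaotic attracting sets of the flow.

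Every orbit in these sets visits $x>1$ and never reaches $x=-1$. The sets are therefore disjoint from all their mirror images, and they contain no equilibrium. By (a) they are hidden. This proves (b).

**Step 4: strange attractors.** Every nonempty open subset of $U$ contains a point of $\mathcal T\cap U_N$. The tangency at this point continues along a hypersurface $k=k^*(\mathbf p)$, on which the nonresonance conditions persist locally.

By Theorem A(iii), on each nearby line $\mathbf p=\text{const}$ the parameters in $U_N$ with a strange attractor have positive length. By Fubini's theorem, these parameters cannot form a null set. As in Step 3, the attractors come in twin pairs and are hidden. This proves (c). ∎

## 4. The Hopf scenario of the birth of hidden attractors

In Theorem 1, hidden attractors are created while all equilibria remain hyperbolic. Conversely, a subcritical Hopf bifurcation need not create any hidden attractor.

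The notation of this section is independent of the preceding ones. For $(u,v)\in\mathbb C^2=\mathbb R^4$ put $n=|u|^2$ and $J=\operatorname{Im}(\bar uv)$. For $0<c<2$ consider the polynomial system

$$
\begin{aligned}
\dot u&=\big(i-c(1-2n)(1-n)\big)u+v,\\
\dot v&=\big(i-c(1-2n)^2\big)v+(1-2n-iJ)\,u .
\end{aligned} \tag{14}
$$

It is a rotating version of the Duffing oscillator, with a damping chosen to preserve the figure-eight separatrix.

**Theorem 2.** *System (14) is dissipative, and the origin is its only equilibrium. The origin is asymptotically stable for $c>1$ and undergoes a nondegenerate subcritical Hopf bifurcation at $c=1$. For $1<c<2$ it attracts Lebesgue almost every point. For no $c\in(0,2)$ is there a hidden attractor whose basin has positive measure.*

*Proof.* Put $E=|v|^2-n+n^2$. Differentiation gives

$$
\dot J=-\big[c(1-2n)(2-3n)+n\big]J,\qquad \dot E=-2c(1-2n)^2E-2J^2. \tag{15}
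$$

The product $(1-2n)(2-3n)$ is at least $-\frac1{24}$, and it is negative only for $\frac12<n<\frac23$. So the bracket in (15) has a positive lower bound on $n\ge0$. The function $E$ is proper, and $\dot E\le0$ where $E\ge0$. Hence all forward trajectories are bounded, and $J\to0$ exponentially.

*The equilibrium.* At an equilibrium $J=0$, so $(u,v)$ is a complex multiple of a real vector $\mathbf w$. Equations (14) then give $(iI+M)\mathbf w=0$ with a real matrix $M$, which forces $\mathbf w=0$.

The eigenvalues at the origin are $1-c\pm i$ and $-1-c\pm i$. By (15), the surface $v=\sqrt{1-n}\,u$ is locally invariant. It is tangent to the eigenspace of $1-c\pm i$, and on it

$$
\dot u=\big[i+1-c+(3c-\tfrac12)|u|^2+O(|u|^4)\big]u .
$$

At $c=1$ the cubic coefficient is $\frac52>0$. The Hopf bifurcation is therefore nondegenerate and subcritical.

*Limit sets.* By (15), the quantity $|E(t)|+2\int_t^\infty J^2$ does not increase, so $E$ has a limit.

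If this limit is not zero, then $n\equiv\frac12$ on the $\omega$-limit set. There $\dot n=2\operatorname{Re}(\bar uv)=0$ and $J=0$, so $v=0$. The limit set is thus the cycle $C=\{n=\frac12,\ v=0\}$, on which $E=-\frac14$. In all cases the limit of $E$ is at most $0$, which proves dissipativity.

In the coordinates $e=n-\frac12$, $p=\operatorname{Re}(\bar uv)$ and $J$, the linearization transverse to $C$ is

$$\dot e=ce+2p,\qquad \dot p=-e,\qquad \dot J=-J/2 .$$

So $C$ is hyperbolic, with a two-dimensional stable manifold.

All other limit sets lie in the invariant set $\Sigma=\{E=J=0\}$. Away from the origin, $\Sigma$ is given by $v=\varrho u$, $n=1-\varrho^2$ with $-1<\varrho<1$. Both ends $\varrho=\pm1$ correspond to the origin. On $\Sigma$,

$$
\dot\varrho=(1-\varrho^2)\big[c\varrho(2\varrho^2-1)-1\big]. \tag{16}
$$

*The case $1<c<2$.* The bracket in (16) has exactly one zero in $(-1,1)$. This zero is simple and repelling, and it exceeds $1/\sqrt2$. It gives the Hopf cycle $\Gamma$, on which $n<\frac12$. By (15) and (16), $\Gamma$ is hyperbolic with a three-dimensional stable manifold. All other trajectories in $\Sigma$ tend to the origin.

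A limit set in $\Sigma$ therefore either equals $\Gamma$ or meets the open basin of the origin. So every point outside the stable manifolds of $C$ and $\Gamma$ tends to the origin. These two manifolds have measure zero.

*The case $0<c\le1$.* The bracket in (16) is negative on $(-1,1)$, so every trajectory in $\Sigma$ tends to the origin. Hence every limit set in $\Sigma$ contains the origin.

In both cases almost every trajectory has the origin in its limit set. An attractor whose basin has positive measure must then contain the origin, so it is not hidden. ∎

Adding equations $\dot w_l=-w_l$ gives a counterexample in every dimension greater than four.

## 5. Conclusion

The classical Chua system, with its three-segment characteristic and positive $\alpha,\beta,\gamma$, can have infinitely many coexisting hidden attractors. This happens in a dissipative regime in which the standard computational procedure, started near the equilibria, finds only equilibria. Hidden strange attractors exist in the same regime. The Hopf conjecture, as stated for arbitrary dimension, is false.

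The construction is asymptotic. It gives $\alpha\sim\beta\sim\varepsilon^{-4}$ and $m_0+1\sim-\varepsilon^6$ with $\varepsilon$ small, and it says nothing about the number of attractors at $\alpha=8.4$, $\beta=12$. The residual set in Theorem 1(b) is not claimed to have positive measure.

Two questions are not settled here. The first is whether (1) can have infinitely many hidden strange attractors in the transitive sense. The second is whether the Hopf conjecture holds in dimension three, or for generic families.
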